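\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\uv}{\underline v}
\newcommand{\tp}{\tilde p}
\newcommand{\tpi}{\tilde \pi}
\newcommand{\pmax}{P_{\max}}
\newcommand{\ba}{\overline\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\coloneqq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Selling Information to Competitors:\\ A Proof by Counting Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

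\begin{document}

\maketitle

\begin{abstract}
A seller who observes a binary state sells action recommendations to competing buyers with private types. Bonatti, Dahleh, Horel, and Nouripour determined the welfare- and revenue-optimal mechanisms of this market. We give a shorter, self-contained proof of their result by tracking the wrong recommendations instead of the correct ones. It rests on three observations: (i) obedience caps the probability of an error; (ii) optimality then follows from the inequality $\P[A\cap B]\leq\min\{\P[A],\P[B]\}$, with no variational problem and no multiplier; (iii) a buyer's gain over her outside option is a sum of $n$ goods that can be sold at threshold prices, from which incentive compatibility and participation can be read off.
\end{abstract}

\section{Introduction}

A firm that buys information cares about what its rivals learn as well as what it learns itself. A data seller can therefore charge both for advising a client well and for advising the client's competitors badly. Bad advice has a natural limit, however: a buyer who is misled too often stops listening.

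\citet{BDHN}, henceforth BDHN, solve this trade-off for a game with two states and two actions. Their central result identifies the best obedient recommendation rule for any weighted sum of the buyers' probabilities of being correct. From it they obtain the welfare-optimal and the revenue-optimal mechanism. The purpose of this paper is to prove these results, in the same generality, by a more direct argument.\footnote{We prove Propositions 4.1, 4.2, 4.3, 4.5, and 4.6 of BDHN. Result numbers and comparisons refer to the arXiv version of their paper.}

\paragraph{Main Results}
We start from the benchmark in which every buyer is told the state, and ask where the seller should introduce errors. Obedience allows her to mislead each type with probability at most $\eps$, the probability of the less likely state. To gain more than $s$ from misleading a buyer, two things must happen: the buyer is misled, and misleading her is worth more than $s$. Both happen with probability at most the smaller of their two probabilities. The rule of BDHN makes the two events nested, so it meets this bound for every $s\geq0$ at once. This proves their central result (Theorem~\ref{thm:general}) and also gives the optimal value. It replaces their passage to marginals, the reconstruction of a rule from marginals, and their variational lemma.

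Errors also organize the incentive constraints. Under the optimal rules, a buyer's payoff is her outside option plus $n$ indicators: being spared her own error, and an error for each rival. Each indicator is non-decreasing in her report, so each can be sold at a threshold price (Proposition~\ref{prop:prices}). The buyer is then a price taker. We do not need the computation of interim payoffs by convolution, the convex-analytic characterization of truthfulness, or separate results on double deviations and on participation at the lowest type. The one step we retain is Myerson's revenue identity, which we prove. Together these give the revenue-optimal mechanism (Theorem~\ref{thm:revenue}).

\paragraph{Leading Example}
Two merchants try to guess which of two equally likely products a consumer prefers. Their margins $v_1,v_2$ are independent and uniform on $[0,1]$. Each earns her margin if she is right, and loses it if her rival is right. The revenue-optimal rule misleads merchant 1 exactly when $v_2>\max\{1/2,v_1\}$, and symmetrically for merchant 2. Merchant 1 is thus at risk only when $v_2>1/2$, which has probability $\eps=1/2$. In effect she faces two prices. When she is at risk, being spared costs $v_2$. Having her rival misled costs $\max\{1/2,v_2\}$. Reporting truthfully buys each good exactly when it is worth its price, and the seller earns $7/12$ in expectation.

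\paragraph{Related Literature}
The sale of information to competing buyers goes back to \citet{AP86}. \citet{BBS18} and \citet{LSX21} study the screening of a single buyer. The model, the optimal mechanisms, and the characterization of obedience in Lemma~\ref{lem:budget} are all due to BDHN. \citet{RJP23} recover these mechanisms numerically and solve a variant with ex post constraints. We know of no proof of the results of BDHN other than the original.

The variational lemma of BDHN is a form of the lemma of \citet{NP33}, or of the bathtub principle \citep[Theorem 1.14]{LL01}. Its proof compares two rules by means of a multiplier and then checks complementary slackness in two cases. We neither cite nor reprove it. We borrow instead the classical device behind the Hardy--Littlewood rearrangement inequality, which is to compare level sets and integrate \citep[Theorems 1.13 and 3.4]{LL01}. Passing to errors is what lets this device handle signed weights and an inequality constraint without cases.

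Threshold payments and the revenue identity are from \citet{M81}. Threatening a non-participant with the allocation she likes least is from \citet{JMS96}. Closest to our pricing argument, \citet{ADHR24} charge a data buyer one threshold for her own allocation and further thresholds for excluding rivals, in a model without obedience constraints. What we add is that the part of the payoff left unpriced has exactly the value of the outside option, because the obedience constraint and the outside option are governed by the same number $\eps$.

\section{Model}\label{sec:model}

We use the model of BDHN. There is one seller and there are $n\geq2$ buyers. All functions are measurable, and $x^+\eqdef\max\{x,0\}$.

\paragraph{Downstream Game}
The state is $\theta\in\{0,1\}$, and buyer $i$ has a private type $V_i\in\V_i\subseteq[0,\infty)$. The variables $\theta,V_1,\dots,V_n$ are independent. Each buyer chooses $a_i\in\{0,1\}$. A buyer of type $v_i$ receives $v_i\,\pi_i(a;\theta)$ less her payment, where
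\begin{equation}\label{eq:separable}
\pi_i(a;\theta)=\ind\{a_i=\theta\}+e_i(a_{-i};\theta)
\end{equation}
and $e_i$ is an arbitrary real function. We write
\[
\pmax\eqdef\max_{k\in\{0,1\}}\P[\theta=k],\qquad \eps\eqdef1-\pmax\leq\tfrac12 .
\]

\paragraph{Mechanisms and Timing}
The seller commits to a direct mechanism. Each buyer reports a type or stays out. As a function of the state and the reports, the seller draws a private recommendation $A_i\in\{0,1\}$ for each participant and charges her a non-negative payment. Each buyer then acts on her type and her recommendation. A buyer who stays out pays nothing and is told nothing, but still plays.

\paragraph{Symmetric Additive Game}
The results on welfare and revenue concern the special case
\begin{equation}\label{eq:additive}
\pi_i(a;\theta)=\ind\{a_i=\theta\}-\ba\sum_{j\neq i}\ind\{a_j=\theta\},
\qquad \ba\eqdef\frac{\alpha}{n-1},
\end{equation}
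with $\alpha>0$ (for $\alpha=0$, see Remark~\ref{rem:ties}). In this game the types are identically distributed, with c.d.f.\ $F$, density $f$, and finite mean, on a common type set with least element $\uv$. When we discuss revenue, the type set is an interval on which $f>0$, and the \emph{virtual value} is
\[
\phi(v)\eqdef v-\frac{1-F(v)}{f(v)} .
\]

\section{Incentive Compatibility and Participation}\label{sec:ic}

\subsection{Definitions}

Fix a buyer $i$, and suppose that the others report truthfully and follow their recommendations. Let $\P_b$ and $\E_b$ denote probability and expectation when she reports $b$. By independence, these do not depend on her true type. Let $\tpi_i(b)\eqdef\E_b[\pi_i(A;\theta)]$, let $\tp_i(b)$ be her expected payment, and put
\[
u_i(v)\eqdef v\,\tpi_i(v)-\tp_i(v).
\]

\begin{definition}[Incentive Compatibility]
A mechanism is \emph{incentive compatible} if, for all $i$, all $v,b\in\V_i$, and all $\delta:\{0,1\}\to\{0,1\}$,
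\[
u_i(v)\geq v\,\E_b\big[\pi_i(\delta(A_i),A_{-i};\theta)\big]-\tp_i(b).
\]
\end{definition}

\begin{definition}[Obedience]
A recommendation rule is \emph{obedient for $i$ at $b$} if, for all $\delta:\{0,1\}\to\{0,1\}$,
\[
\tpi_i(b)\geq\E_b\big[\pi_i(\delta(A_i),A_{-i};\theta)\big].
\]
It is \emph{obedient} if this holds for all $i$ and $b$.\footnote{For $b>0$ this is the condition on utilities, divided by $b$. Type $0$ is indifferent among all actions. Like BDHN in the proof of their Proposition 3.7, we hold her to the same condition as the other types. The convention matters only if a type distribution has an atom at $0$.}
\end{definition}

Taking $b=v$ shows that an incentive compatible mechanism is obedient at every positive type.

\begin{definition}[Individual Rationality]
A mechanism is \emph{individually rational} if, for all $i$ and $v$, $u_i(v)$ is at least the utility that type $v$ obtains by staying out and choosing her best action.
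\end{definition}

In the additive game, a buyer who stays out can guess the likelier state, and loses at most $\alpha$ to her rivals. Her expected downstream payoff is therefore at least
\begin{equation}\label{eq:K}
K\eqdef\pmax-\alpha .
\end{equation}
It equals $K$ if the seller responds by revealing the state to everyone else. This response thus minimizes the outside option.

\subsection{Characterizations}\label{sec:char}

We use two facts about the constraints. The first says that obedience gives the seller a budget of errors.

\begin{lemma}[Error Budget]\label{lem:budget}
In the game \eqref{eq:separable}, a rule is obedient for $i$ at $b$ if and only if $\P_b[A_i\neq\theta]\leq\eps$.
\end{lemma}

\begin{proof}See Appendix~\ref{app:char}.\end{proof}

The second is the identity of \citet{M81}. It is needed only for revenue.

\begin{lemma}[Revenue Identity]\label{lem:myerson}
In the additive game, every incentive compatible mechanism satisfies $u_i(v)=u_i(\uv)+\int_{\uv}^v\tpi_i(s)\,ds$, and its expected revenue is
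\begin{equation}\label{eq:revenue}
\E\Big[\sum_{i}\phi(V_i)\,\pi_i(A;\theta)\Big]-\sum_i u_i(\uv).
\end{equation}
\end{lemma}

\begin{proof}See Appendix~\ref{app:char}.\end{proof}

\section{Optimal Mechanisms}\label{sec:opt}

We treat general weights first, and then specialize to welfare and to revenue.

\subsection{General Weights}

Given integrable weights $w_i(V)$, consider the objective
\[
W\eqdef\E\Big[\sum_i w_i(V)\,\ind\{A_i=\theta\}\Big].
\]

\begin{theorem}[Optimal Rule]\label{thm:general}
In the game \eqref{eq:separable}, let $t_i:\V_i\to[-\infty,\infty)$ satisfy\footnote{BDHN assume that $w_i(v_i,V_{-i})$ has no atoms. Its c.d.f.\ is then continuous, so $t_i(v_i)\eqdef\inf\{t:\P[w_i(v_i,V_{-i})\leq t]\geq\eps\}$ is such a function.}
\[
\P\big[w_i(v_i,V_{-i})\geq t_i(v_i)\big]=\pmax\quad\text{for all $i$ and $v_i$}.
\]
Then the rule
\begin{equation}\label{eq:rule}
A_i=\theta\quad\text{if and only if}\quad w_i(v)\geq\min\{0,t_i(v_i)\}
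\end{equation}
is obedient, and it maximizes $W$ among all rules that are obedient at almost every type. The maximum is
\[
\sum_i\E\Big[w_i(V)+\int_0^\infty\min\big\{\eps,\ \P[w_i(V)<-s\mid V_i]\big\}\,ds\Big].
\]
\end{theorem}

\begin{proof}See Appendix~\ref{app:opt}.\end{proof}

Misleading buyer $i$ changes the objective by $-w_i$. Rule \eqref{eq:rule} reserves the error budget for the profiles where this change is largest, and uses it only where the change is positive. The proof shows that the resulting gain dominates that of any other obedient rule in the first-order stochastic sense.

\subsection{Welfare Maximization}

We now turn to the additive game. Welfare and revenue can be handled together by giving each type a \emph{score}. Let $z$ be a non-decreasing real function of the type, with $z(V_i)$ integrable, and write
\[
Z_i\eqdef z(V_i),\qquad S_i\eqdef\sum_{j\neq i}Z_j .
\]
Let $q\in(-\infty,\infty]$ satisfy $\P[S_i\leq q]=\pmax$. Such a $q$ exists whenever the scores have no atoms. The \emph{score rule} for $z$ is
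\begin{equation}\label{eq:score}
A_i=\theta\quad\text{if and only if}\quad S_i\leq\max\{q,\ Z_i/\ba\}.
\end{equation}

\begin{proposition}[Welfare Optimal Rule]\label{prop:welfare}
The score rule is obedient, and it maximizes $\E[\sum_iZ_i\,\pi_i(A;\theta)]$ among all rules that are obedient at almost every type. In particular, for $z(v)=v$ it maximizes welfare subject to obedience.
\end{proposition}

\begin{proof}
We have $\sum_iZ_i\pi_i=\sum_i(Z_i-\ba S_i)\ind\{A_i=\theta\}$. Apply Theorem~\ref{thm:general} with $w_i=Z_i-\ba S_i$ and $t_i=Z_i-\ba q$.
\end{proof}

The next result supplies the payments. In particular, it shows that the welfare-optimal rule is implementable.

\begin{proposition}[Implementation by Prices]\label{prop:prices}
Consider a score rule, and let the seller reveal the state to all participants whenever a buyer stays out. Then $\tpi_i$ is non-decreasing. Moreover, there are non-negative payments, each depending only on the buyer's own report, that make the mechanism incentive compatible and individually rational, with $u_i(\uv)=\uv K$.
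\end{proposition}

\begin{proof}See Appendix~\ref{app:opt}.\end{proof}

The prices are those of the leading example. They depend on the rivals' reports, so showing them to a buyer could reveal that she is being misled. For this reason she is charged only her expected bill.

The formula of BDHN for the interim payoff plays no role in the proofs, but it can be read off \eqref{eq:score}. Let $F_z^{(k)}$ be the c.d.f.\ of a sum of $k$ independent scores, an empty sum being $0$. Conditioning on a rival's score $Z_j$ for the second term,
\[
\tpi_i(v)=\max\big\{\pmax,\ F_z^{(n-1)}(z(v)/\ba)\big\}
-\alpha\,\E\Big[F_z^{(n-2)}\big(\max\{q,Z_j/\ba\}-z(v)\big)\Big].
\]

\subsection{Revenue Maximization}

For revenue we score each type by its virtual value. The threshold $q$ is then the number that BDHN denote by $\phi(v^\star)$.

\begin{theorem}[Revenue Optimal Mechanism]\label{thm:revenue}
Suppose that $\phi$ is non-decreasing. For $z=\phi$, the mechanism of Proposition~\ref{prop:prices} maximizes expected revenue among all incentive compatible and individually rational mechanisms. Its payments are
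\[
\tp_i(v)=v\,\tpi_i(v)-\int_{\uv}^v\tpi_i(s)\,ds-\uv\,(\pmax-\alpha).
\]
\end{theorem}

\begin{proof}
Any incentive compatible mechanism is obedient at almost every type. By Proposition~\ref{prop:welfare}, the first term of its revenue \eqref{eq:revenue} is at most its value under the score rule. Individual rationality and \eqref{eq:K} give $u_i(\uv)\geq\uv K$. The mechanism of Proposition~\ref{prop:prices} attains both bounds. Its payments follow from the formula for $u_i$ in Lemma~\ref{lem:myerson}.
\end{proof}

\begin{remark}[Ties and $\alpha=0$]\label{rem:ties}
As in BDHN, rule \eqref{eq:score} presupposes that $q$ exists and that $\alpha>0$. Both restrictions can be lifted. Let the seller privately draw $\xi$, uniform on $[0,1]$. Choose $q$ and $\rho$ so that the event $\{S_i>q\}\cup\{S_i=q,\ \xi<\rho\}$ has probability $\eps$, and mislead buyer $i$ when this event occurs and $\ba S_i>Z_i$. Given $V_i$, the event is nested with every $\{\ba S_i-Z_i>s\}$, which is all that the proof of Theorem~\ref{thm:general} requires. It does not involve $i$'s report, and its indicator is non-decreasing in the other reports. The proof of Proposition~\ref{prop:prices} therefore applies with this indicator as $H$ and with the bill also averaged over $\xi$.
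\end{remark}

\section{Conclusions}

The optimal mechanisms of BDHN can be derived by following the seller's errors. Obedience caps their probability, the best rule places them where they are worth most, and the buyers pay threshold prices to avoid their own and to bring about their rivals'. The argument uses the separable form \eqref{eq:separable} to express obedience as a single cap. When the value of a buyer's action depends on the actions of others, obedience involves the joint law of the recommendations, and our proof does not apply.

\appendix

\section{Proofs from Section~\ref{sec:char}}\label{app:char}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
The term $e_i$ does not depend on the buyer's action, so she minimizes her probability of being wrong. Let $d\eqdef\P_b[A_i\neq\theta]$. The four maps $\delta$ are to follow, to reverse, and the two constants. They are wrong with probabilities $d$, $1-d$, $\eps$, and $1-\eps$. Since $\eps\leq1/2$, the first is the smallest if and only if $d\leq\eps$.
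\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:myerson}]
Incentive compatibility gives $u_i(v)\geq u_i(b)+(v-b)\tpi_i(b)$ for all $v$ and $b$. As $\tpi_i$ is bounded, $u_i$ is Lipschitz, and $u_i'(b)=\tpi_i(b)$ at each interior point of differentiability. This proves the formula for $u_i$. By Fubini's theorem,
\[
\E[u_i(V_i)]-u_i(\uv)=\int_{\V_i}\big(1-F(s)\big)\tpi_i(s)\,ds
=\E\big[(V_i-\phi(V_i))\,\tpi_i(V_i)\big],
\]
where the finite mean makes $1-F$, and hence $\phi(V_i)$, integrable. Substitute this in $\E[\tp_i(V_i)]=\E[V_i\tpi_i(V_i)]-\E[u_i(V_i)]$ and sum over $i$.
\end{proof}

\section{Proofs from Section~\ref{sec:opt}}\label{app:opt}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Rule \eqref{eq:rule} misleads buyer $i$ only if $w_i<t_i$, an event of probability $\eps$ given $V_i$. It is therefore obedient by Lemma~\ref{lem:budget}.

For any rule, let $G_i\eqdef-w_i\ind\{A_i\neq\theta\}$ be the gain from misleading $i$, so that $W=\sum_i\E[w_i+G_i]$. For $s\geq0$, we have $G_i>s$ if and only if $A_i\neq\theta$ and $w_i<-s$. If the rule is obedient at almost every type, Lemma~\ref{lem:budget} gives
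\begin{equation}\label{eq:tail}
\P[G_i>s\mid V_i]\leq\min\big\{\eps,\ \P[w_i<-s\mid V_i]\big\}\quad\text{almost surely}.
\end{equation}
Under \eqref{eq:rule}, we have $G_i\geq0$, and $G_i>s$ if and only if $w_i<t_i$ and $w_i<-s$. Given $V_i$ these two events are nested, so \eqref{eq:tail} is an equality. The theorem follows because $\E[G_i]\leq\int_0^\infty\P[G_i>s]\,ds$, with equality when $G_i\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prices}]
Fix buyer $i$ and the types of her rivals. Let $D_j(b)$ indicate that buyer $j$ is misled when $i$ reports $b$. Let $H\eqdef\ind\{S_i>q\}$, which does not depend on $b$ and has mean $\eps$. Define $n$ goods by
\begin{align*}
y_i(b)&\eqdef H-D_i(b)=\ind\big\{q<S_i\leq z(b)/\ba\big\},\\
y_j(b)&\eqdef D_j(b)=\ind\Big\{z(b)+\sum_{k\neq i,j}Z_k>\max\{q,Z_j/\ba\}\Big\}\qquad(j\neq i).
\end{align*}
Each is a non-decreasing indicator function of $b$. With $c_i\eqdef1$ and $c_j\eqdef\ba$ for $j\neq i$, the payoff \eqref{eq:additive} reads
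\[
\pi_i=(1-H-\alpha)+\sum_{j=1}^n c_j\,y_j(b).
\]
The first term has mean $K$, and $\tpi_i$ is non-decreasing.

Give good $j$ the price $r_j\eqdef\inf\{b\in\V_i:y_j(b)=1\}\geq\uv\geq0$, omitting any good that no report obtains. Charge the report $b$ the expectation of $\sum_jc_jr_jy_j(b)$ over the rivals' types. A buyer of type $v$ who reports $b$ and follows her recommendation then gets
\[
vK+\E\Big[\sum_jc_j\,(v-r_j)\,y_j(b)\Big].
\]
Now $(v-r_j)y_j(b)\leq(v-r_j)^+$. Equality holds at $b=v$, since $y_j(v)=1$ implies $v\geq r_j$ and $y_j(v)=0$ implies $v\leq r_j$. So the truth is her best report, and
\[
u_i(v)=vK+\E\Big[\sum_jc_j\,(v-r_j)^+\Big]\geq vK,
\]
with equality at $v=\uv$. Staying out yields $vK$, so the mechanism is individually rational. Finally, the rule is obedient after every report by Proposition~\ref{prop:welfare}, and $v\geq0$. Hence disobeying never improves on following, whatever she has reported, and the mechanism is incentive compatible.
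\end{proof}

\end{document}
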